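\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{expl}[prop]{Example}
\newtheorem{rem}[prop]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\kbar}{\bar{k}}
\newcommand{\Xkb}{X_{\bar{k}}}
\newcommand{\Deltakb}{\Delta_{\bar{k}}}
\newcommand{\Dtc}{\Delta_{\mathrm{tc}}}
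\newcommand{\ord}{\mathrm{ord}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Fut}{\mathrm{Fut}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\bw}{\mathbf{w}}

\numberwithin{equation}{section}

\title[Equivariant K-polystability]{Equivariant K-polystability without reductivity and in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the K-polystability of a log Fano pair can be verified on the divisors that are invariant under a given smooth algebraic group, over any perfect field and in any dimension. In characteristic zero this removes the reductivity hypothesis from Zhuang's theorem that equivariant K-polystability implies geometric K-polystability. We obtain the same implication for surfaces in every characteristic and for threefolds in characteristic $p>5$.
\end{abstract}

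\maketitle

\section{Introduction}

Most proofs that a symmetric Fano variety is K-polystable begin by discarding the degenerations that do not respect the symmetry. This step was justified by Datar and Sz\'ekelyhidi \cite{DS16} for reductive groups acting on Fano manifolds, by Li, Wang and Xu \cite{LWX21} for tori, and by Liu and Zhu \cite{LZ22} for finite groups. Zhuang \cite[Theorem 1.1]{Zhu21} then treated all log Fano pairs over a field of characteristic zero. He proved that $G$-equivariant K-semistability implies geometric K-semistability for every algebraic group $G$, and that the same holds for K-polystability when $G$ is reductive. For other polarizations the question is raised in \cite{CS19}, and Tian and Zhang \cite[Theorem 5.1]{TZ26} have recently settled its semistable part for connected reductive groups acting on complex projective manifolds.

Zhuang's theorem on K-polystability has two hypotheses: the group is reductive and the characteristic is zero. This paper deals with both. All algebraic groups are assumed to be smooth.

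\begin{thm}[=Corollary \ref{cor:tc}]\label{main:tc}
Let $(X,\Delta)$ be a log Fano pair of dimension $n$ over a perfect field $k$ of characteristic $p\ge0$, and let $G$ be any algebraic group acting on it. Assume that $p=0$, or $n\le2$, or $n=3$ and $p>5$. If $(X,\Delta)$ is $G$-equivariantly K-polystable, then $(\Xkb,\Deltakb)$ is K-polystable.
\end{thm}

It is asserted in \cite[Example 4.12]{Zhu21} that reductivity cannot be dropped. That example has a gap, which we explain in Remark \ref{rem:example}.

In applications one works with divisors and with the invariant $\beta(E)=A_{X,\Delta}(E)-S(E)$ of Fujita and Li \cite{Fuj19,Li17}. In this form our result needs no restriction on the dimension or the characteristic. A divisor is \emph{of product type} if it comes from a $\bG_m$-action on $(\Xkb,\Deltakb)$.

\begin{thm}[=Corollary \ref{cor:valuative}]\label{main:valuative}
Let $(X,\Delta)$ be a log Fano pair over a perfect field $k$, and let $G$ be any algebraic group acting on it. The following are equivalent, and they imply that $(\Xkb,\Deltakb)$ is K-polystable.
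\begin{enumerate}
\item Every $G$-invariant geometrically irreducible divisor $E$ over $X$ satisfies $\beta(E)\ge0$, with equality only if $E$ is of product type.
\item Every divisor $E$ over $\Xkb$ satisfies $\beta(E)\ge0$, with equality only if $E$ is of product type.
\end{enumerate}
\end{thm}

The statement fails for imperfect fields and for non-reduced group schemes (Example \ref{ex:sharp}). Our definition of a log Fano pair includes the positivity of the stability threshold, which is automatic whenever a log resolution exists (Section \ref{sec:conventions}).

We do not prove Theorem \ref{main:tc} for the remaining values of $n$ and $p$. The invariant divisor that we construct exists there too. The only missing point is the finite generation of its Rees algebra, for which we use the minimal model program.

Theorem \ref{main:valuative} carries the usual applications over to all characteristics.

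\begin{cor}[=Corollary \ref{cor:Tian}]
In the setting of Theorem \ref{main:valuative}, if $\alpha_G(X,\Delta)>\frac{n}{n+1}$ where $n=\dim X$, then $(\Xkb,\Deltakb)$ is K-polystable.
\end{cor}

\begin{cor}[=Corollary \ref{cor:examples}]
Over an algebraically closed field of characteristic $p>0$, the following varieties are K-polystable: homogeneous Fano varieties, Fermat hypersurfaces of degree $2\le d\le n+1$ in $\bP^{n+1}$ with $p\nmid d$, and smooth complete intersections of two quadrics in $\bP^{n+2}$ with $n\ge2$ and $p\ne2$.
\end{cor}

Here is an outline of the proofs. In characteristic zero we follow \cite{Zhu21} and apply Kempf's theory \cite{Kem78} to the K-moduli stack. The additional observation is that an equivariant test configuration only requires $G$ to preserve Kempf's optimal flag, and $G$ always does. Canonical degenerations for stacks with a good moduli space are studied in general in \cite{IN23}.

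Most of the work is in positive characteristic, where resolution, vanishing theorems and K-moduli spaces are not available (see the discussion in \cite[Section 2]{XZ26}). We use instead the filtrations of the anticanonical ring that are compatible with the Cartier operator. For valuations this condition is the one behind Canton's log discrepancy \cite{Can20}. It is preserved along geodesics, which replaces the convexity results of \cite{XZ21,BLXZ23}. Given a divisor with $\beta=0$ that is not of product type, the convex hull of its orbit therefore contains an invariant filtration, and this yields an invariant real valuation with $\beta=0$.

Two points then remain: the valuation must be divisorial, and it must not be trivial or of product type. For the first we show that all optimal valuations are Abhyankar, and that this is visible in one fixed degree (Proposition \ref{prop:Abhyankar}). In characteristic zero, quasi-monomiality was obtained from the boundedness of complements \cite{Xu20,BLX22}. Our proof is a dimension count in the spirit of \cite{Fuj18}, carried out over a valued field. For the second point we apply Kempf's concave function to the multiplication table of a canonical ideal of the anticanonical ring.

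Section \ref{sec:prelim} fixes the notation. Section \ref{sec:admissible} studies the filtrations that are compatible with the Cartier operator, and Section \ref{sec:optimal} the optimal valuations. The results above are proved in Section \ref{sec:equivariant}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}\label{sec:conventions}

The field $k$ is perfect of characteristic $p\ge0$, and $\bN=\{1,2,\dots\}$. A divisor over $X$ is a prime divisor $E$ on a normal projective birational model. We identify it with $\ord_E$ and write $A(E)=A_{X,\Delta}(E)$ for its log discrepancy. Unless stated otherwise, valuations are real valued and trivial on $k$.

A \emph{log Fano pair} $(X,\Delta)$ consists of a normal, projective, geometrically integral variety of dimension $n\ge1$ and an effective $\bQ$-divisor such that $L=-(K_X+\Delta)$ is ample and $(X,\Delta)$ is klt. We understand klt in the uniform sense that the threshold $\delta$ in \eqref{eq:delta} is positive. This is the usual condition whenever there is a log resolution $Y$, in particular if $p=0$, if $n\le3$, or if the pair is log smooth. Indeed, in that case $A_{X,\Delta}\ge cA_Y$ for some $c>0$, and $\ord_E(D)\le A_Y(E)\max_y\mathrm{mult}_yD$ for effective divisors $D$ on $Y$.

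If $G$ acts on $(X,\Delta)$, then $\Gamma=G(\kbar)\rtimes\Gal(\kbar/k)$ acts on $(\Xkb,\Deltakb)$. A divisor over $\Xkb$ is \emph{invariant} if it is fixed by $\Gamma$. Since $k$ is perfect and $G$ is smooth, these are the $G$-invariant geometrically irreducible divisors over $X$. Except where fields of definition are mentioned, we replace $k$ by $\kbar$ and remember only the semilinear action of $\Gamma$.

Let $K=k(X)$ and let $\eta\ne0$ be a rational $n$-form. The graded ring
\[
R=\bigoplus_{m\ge0}R_m,\qquad R_m=\{f\eta^{-m}\mid f\in K,\ \mathrm{div}(f)-m(\mathrm{div}(\eta)+\Delta)\ge0\}
\]
does not depend on $\eta$, and $\Gamma$ acts on it. Put $N_m=\dim R_m$. Fix $r\in\bN$ such that $rL$ is a very ample Cartier divisor, and let $R^{(r)}=\bigoplus_{r\mid m}R_m$. For a valuation $v$ on $K$ and any $s=f\eta^{-m}$, we write $v(s)$ for the value of $v$ on the $\bQ$-Cartier divisor $\mathrm{div}(f)-m(\mathrm{div}(\eta)+\Delta)$.

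\subsection{Filtrations and stability thresholds}

A \emph{filtration} of a finite dimensional vector space $V$ is a function $\chi\colon V\to\bR\cup\{\infty\}$ of the form $\chi(\sum c_ie_i)=\min\{t_i\mid c_i\neq0\}$, where $(e_i)$ is a basis and $t_i\in\bR$. We say that $(e_i)$ \emph{diagonalizes} $\chi$, call the $t_i$ the \emph{jumps}, and put $|\chi|_V=\sum t_i$. The sum of the values of $\chi$ on any basis is at most $|\chi|_V$.

Two filtrations $\chi,\chi'$ have a common diagonalizing basis $(e_i)$. Let $\chi\boxplus\chi'$ be diagonal in this basis with jumps $\chi(e_i)+\chi'(e_i)$. Equivalently,
\begin{equation}\label{eq:sum}
\{\chi\boxplus\chi'\ge t\}=\sum_{t'\in\bR}\{\chi\ge t'\}\cap\{\chi'\ge t-t'\}.
\end{equation}
Put $\langle\chi,\chi'\rangle=\sum\chi(e_i)\chi'(e_i)$ and $d(\chi,\chi')^2=\sum(\chi(e_i)-\chi'(e_i))^2$. This makes the set of filtrations a complete CAT(0) space, the vector building of $\mathrm{GL}(V)$. Its geodesics are $(1-t)\chi\boxplus t\chi'$, and convergence for $d$ implies pointwise convergence. If $\mu$ has distinct jumps $t_1>\dots>t_j$ and $V_i=\{\mu\ge t_i\}$, then
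\begin{equation}\label{eq:pairing}
\langle\mu,\chi\rangle=t_j|\chi|_V+\sum_{i<j}(t_i-t_{i+1})|\chi|_{V_i}.
\end{equation}
In particular $\langle\mu,\cdot\rangle$ is concave.

A \emph{filtration of $R$} is a filtration of each $R_m$ such that $\chi(1)=0$ and $\chi(ss')\ge\chi(s)+\chi(s')$. Its shift $\chi[c]$ equals $\chi+cm$ on $R_m$. A valuation $v$ gives the filtration $\chi_v(s)=v(s)$. Set $S_m(\chi)=|\chi|_{R_m}/(mN_m)$. If $\chi$ is \emph{linearly bounded}, meaning that its jumps on $R_m$ are $O(m)$, then $S_m(\chi)$ has a limit $S(\chi)=S_\infty(\chi)$. Along multiples of $r$ this is proved in \cite{BC11}, and multiplication by fixed sections extends it to all $m$.

Write $S_m(v)=S_m(\chi_v)$, $\beta(E)=A(E)-S(E)$ and $T(E)=\sup\{\ord_E(s)/m\mid m\in\bN,\ 0\ne s\in R_m\}$. Define
\begin{equation}\label{eq:delta}
\delta_m=\inf_E\frac{A(E)}{S_m(E)}\quad(m\in r\bN\cup\{\infty\}),\qquad\delta=\delta_\infty.
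\end{equation}
For every divisor $E$ we have
\begin{equation}\label{eq:ST}
\tfrac{1}{n+1}T(E)\le S(E)\le\tfrac{n}{n+1}T(E),\qquad S_m(E)\le(1+\epsilon_m)S(E),
\end{equation}
where $\epsilon_m\to0$ along $r\bN$ independently of $E$; see \cite[Sections 2 and 3]{BJ20}. These inequalities follow from the convex geometry of Okounkov bodies and hold in any characteristic. They give $\delta_m\to\delta$.

\begin{lem}\label{lem:unique}
Let $\chi$, $\psi=\chi_v[c]$ and $\psi'=\chi_{v'}[c']$ be linearly bounded. If $\chi\le\psi$, $\chi\le\psi'$ and $S(\chi)=S(\psi)=S(\psi')$, then $\psi=\psi'$.
\end{lem}

\begin{proof}
Suppose that $\psi(s)-\psi'(s)=\epsilon>0$ for some $0\neq s\in R_d$. Choose $C>0$ with $\psi'\le\psi[C]$. Let $l=\lfloor j\epsilon/2C\rfloor$ and $m=jd+l$. On $s^jR_l$ we have $\chi\le\psi'\le\psi-j\epsilon/2$. Hence $|\psi|_{R_m}-|\chi|_{R_m}\ge N_lj\epsilon/2$. Letting $j\to\infty$ gives $S(\psi)>S(\chi)$, a contradiction. So $\psi\le\psi'$, and we conclude by symmetry.
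\end{proof}

A $\bG_m$-action on $(X,\Delta)$ acts canonically on $R$. Its \emph{weight filtration} assigns to $s$ the lowest weight occurring in $s$, and induces a valuation on $K$. A divisor $E$ is \emph{of product type} if $\ord_E$ is a positive multiple of such a valuation.

\subsection{Test configurations and K-stability}

We use normal ample test configurations $(\cX,\Dtc;\cL)$, with $\cL$ a $\bQ$-line bundle extending $L$. On the compactification over $\bP^1$,
\[
\Fut(\cX,\Dtc;\cL)=\frac{1}{(L^n)}\Big(\frac{n}{n+1}(\cL^{n+1})+\big(\cL^n\cdot(K_{\cX/\bP^1}+\Dtc)\big)\Big).
\]
As in \cite[Definition 2.1]{Zhu21}, a test configuration is \emph{$G$-equivariant} if it is defined over $k$ and the action of $G$ extends to it and commutes with $\bG_m$. It is a \emph{product} if it is induced by a $\bG_m$-action on $(X,\Delta)$. The pair is \emph{$G$-equivariantly K-polystable} if $\Fut\ge0$ on all $G$-equivariant test configurations, with equality only for products. For trivial $G$ and $k=\kbar$ this is K-polystability.

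Write $\cX_0=\sum b_iE_i$. We recall some facts from \cite[Sections 4, 5 and 7]{BHJ17}, which do not depend on the characteristic. The valuations $v_i=b_i^{-1}\ord_{E_i}|_K$ are distinct, and each is divisorial or trivial. There are shifts $\psi_i=\chi_{v_i}[c_i]$ such that the test configuration corresponds to the filtration $\lfloor\min_i\psi_i\rfloor$. Moreover $(\cL^{n+1})=(n+1)(L^n)S(\min_i\psi_i)$, and
\[
\cL+K_{\cX/\bP^1}+\Dtc\sim_\bQ\sum_i\big(b_i(A(v_i)+c_i+1)-1\big)E_i.
\]
Here $A$ and $\beta$ are extended by homogeneity. The numbers $w_i=b_i(E_i\cdot\cL^n)/(L^n)$ are positive with sum $1$, so
\begin{equation}\label{eq:Fut}
\Fut(\cX,\Dtc;\cL)=\sum_iw_i\Big(\beta(v_i)+\big(S(\psi_i)-S(\min_j\psi_j)\big)+\big(1-b_i^{-1}\big)\Big).
\end{equation}

\begin{lem}\label{lem:div to tc}
If $\beta(E)\ge0$ for all divisors $E$ over $\Xkb$, with equality only for those of product type, then $(\Xkb,\Deltakb)$ is K-polystable.
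\end{lem}

\begin{proof}
All terms of \eqref{eq:Fut} are nonnegative. If they vanish, then $\cX_0$ is reduced, and it is irreducible by Lemma \ref{lem:unique}. Its valuation is integer valued, and it is trivial or of product type. So the filtration is a shifted weight filtration, and the test configuration is a product.
\end{proof}

A divisor $E$ is \emph{dreamy} if the Rees algebra of $\ord_E$ on $R^{(r)}$ is finitely generated. It then defines a test configuration with integral central fiber, and $\Fut=\beta(E)$ by \eqref{eq:Fut}. This test configuration is a product exactly when $E$ is of product type. It is $G$-equivariant if $E$ is invariant, because the subspaces $\{\ord_E\ge j\}\subseteq R_m$ are then defined over $k$ and $G$-stable.

\section{Admissible filtrations}\label{sec:admissible}

In this section and the next, $k$ is algebraically closed and $p>0$.

\subsection{The Cartier operator and log discrepancies}

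A tuple $x=(x_1,\dots,x_n)$ in $K^*$ is a \emph{$p$-basis} if $\eta_x=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}\ne0$. Then $K/k(x)$ is finite and separable, and every $f\in K$ is uniquely a sum $\sum_{0\le\gamma_i<p}f_\gamma^px^\gamma$. The Cartier operator on rational $n$-forms is given by $C(f\eta_x)=f_0\eta_x$, and it is independent of $x$. Define
\[
\Phi(f\eta^{1-pm})=C(f\eta)\,\eta^{-m}.
\]
This additive map is independent of $\eta$. It commutes with all automorphisms of the pair, semilinear ones included, and $\Phi(s^p\omega)=s\Phi(\omega)$ for homogeneous $s$. If $m\in r\bN$, then $R_{m-1}=H^0(X,K_X+mL)$ because $\lfloor\Delta\rfloor=0$. Since $C$ preserves regular forms on the smooth locus, $\Phi(R_{pm-1})\subseteq R_{m-1}$.

\begin{defn}
Let $a\in\bR$. A filtration $\chi$ of $R$ is \emph{$a$-admissible} if
\begin{equation}\label{eq:admissible}
p\big(\chi(\Phi\omega)+a\big)\ge\chi(\omega)+a\qquad\text{for all }m\in r\bN\text{ and }\omega\in R_{pm-1}.
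\end{equation}
For a valuation $v$ we let $A(v)$ be the least $a$ such that $\chi_v$ is $a$-admissible, or $\infty$ if there is none (compare \cite{Can20}).
\end{defn}

Suppose that $\chi$ is $a$-admissible and $\chi'$ is $a'$-admissible. Then $\chi[c]$ is $(a+c)$-admissible, and $t\chi$ is $ta$-admissible for $t\ge0$. By \eqref{eq:sum} and the additivity of $\Phi$, the filtration $\chi\boxplus\chi'$ is $(a+a')$-admissible. So the $a$-admissible filtrations form a convex set, which is closed under degreewise limits.

The quantity $v(\omega)-pv(\Phi\omega)$ does not change when $\omega$ is multiplied by a $p$-th power. Hence for every $p$-basis $x$,
\begin{equation}\label{eq:A}
A(v)=v(\eta_x^{-1})+\sup_{f\in K,\ f_0\ne0}\frac{v(f)-pv(f_0)}{p-1}\ \ge\ v(\eta_x^{-1}).
\end{equation}

Write $\partial_i=\partial/\partial x_i$. We say that $x$ is \emph{$\rho$-adapted} to $v$, where $\rho\ge0$, if $v(x_i\partial_if)\ge v(f)-\rho$ for all $i$ and all $f\in K$. We also use the Taylor homomorphism
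\[
\theta\colon K\to K[[y_1,\dots,y_n]],\qquad\theta(f)=\sum_\alpha D_\alpha f\cdot y^\alpha,
\]
which is the $k$-algebra map with $D_0=\mathrm{id}$ and $\theta(x_i)=x_i(1+y_i)$. Elements $z_1,\dots,z_n\in K^*$ are \emph{$v$-independent} if $v(\sum c_\gamma z^\gamma)=\min\{v(z^\gamma)\mid c_\gamma\ne0\}$ for all polynomials over $k$. Equivalently, their initial forms in $\gr_vK$ are algebraically independent. In that case $v$ is an Abhyankar valuation. If its rational rank is moreover at most one, it is divisorial or trivial by Zariski's theorem.

\begin{lem}\label{lem:adapted}
Let $v$ be a valuation on $K$.
\begin{enumerate}
\item If $x$ is $\rho$-adapted to $v$, then $A(v)\le v(\eta_x^{-1})+n\rho$ and $v(D_\alpha f)\ge v(f)-np\rho|\alpha|$. If $\rho=0$, the $x_i$ are $v$-independent.
\item If $A(v)<\infty$, there is a $\rho$-adapted $p$-basis for every $\rho>0$. If in addition the value group is cyclic, then $v$ is divisorial or trivial.
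\end{enumerate}
\end{lem}

\begin{proof}
(1) For $q=p^e$ we have $K=\bigoplus_{0\le\gamma_i<q}K^qx^\gamma$. We claim that each projection lowers $v$ by at most $n(q-1)\rho$. For $q=p$ this holds because the projection is $\prod_i(1-(x_i\partial_i-\gamma_i)^{p-1})$. The general case follows by induction, since $n(p-1)+p\cdot n(q-1)=n(pq-1)$.

The case $q=p$, $\gamma=0$ and \eqref{eq:A} give the bound on $A(v)$. For $\alpha\ne0$ choose $q$ with $\max\alpha_i<q\le p|\alpha|$. Then $D_\alpha$ is $K^q$-linear and multiplies $x^\gamma$ by an integer, which gives the second bound. If $\rho=0$, apply the claim to a polynomial in $x$ of degree less than $q$.

(2) By \eqref{eq:A} the numbers $v(\eta_x^{-1})$ are bounded above. Choose $x$ within $\rho$ of their supremum. If $\partial_if\ne0$, then replacing $x_i$ by $f$ multiplies $\eta_x$ by $x_i\partial_if/f$. Hence $v(x_i\partial_if/f)\ge-\rho$. If the value group is cyclic, the supremum is attained, so we may take $\rho=0$ and use (1).
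\end{proof}

For a divisor $E$, a local equation of $E$ together with a lift of a $p$-basis of $k(E)$ is $0$-adapted to $\ord_E$, and $\eta_x$ has a simple pole along $E$. Thus $A(\ord_E)$ is the usual log discrepancy. The next lemma passes from divisors to all valuations without resolving singularities. A related approximation result for K\"ahler seminorms appears in \cite{Tem16}.

\begin{lem}\label{lem:approx}
If $A(v)<\infty$, then $\chi_v$ is linearly bounded and $A(v)\ge\delta_mS_m(v)$ for all $m\in r\bN\cup\{\infty\}$.
\end{lem}

\begin{proof}
Fix a rational $\rho>0$ and a $p$-basis $x$ that is $\frac{\rho}{2np}$-adapted to $v$. Let $f_1,\dots,f_N\in K^*$. We first find a valuation $w$ with cyclic value group, to which $x$ is $\rho$-adapted, and for which the $w(f_i)$ are as close to the $v(f_i)$ as we like.

Write $K=k(x)(z)$ with $z\neq0$, and let $P\in k[x,Z]$ be irreducible with $P(x,z)=0$. Passing to numerators and denominators, we may assume $f_i=P_i(x,z)$ with $P_i\in k[x,Z]$. Add $x_1,\dots,x_n$, $Z$ and $\partial P/\partial Z$ to the list of the $P_i$. For $Q\in k[x,Z]$ put $\tilde Q(Z)=Q(x_1(1+y_1),\dots,x_n(1+y_n),Z)$. For a valuation $u$ on $K$, let $u_\rho(\sum c_\alpha y^\alpha)=\min(u(c_\alpha)+\rho|\alpha|)$ be the Gauss valuation.

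By Lemma \ref{lem:adapted}(1) we have $v_\rho\circ\theta=v$, and the truncations $z_d\in K[y]$ of $\theta(z)$ converge to $\theta(z)$ for $v_\rho$. Therefore $v_\rho(\tilde P(z_d))\to\infty$, while $v_\rho(\tilde P_i(z_d))=v(f_i)$ for $d\gg0$. For fixed $d$ these numbers depend only on the values of $v$ at finitely many elements of $K$. Rational multiples of divisorial valuations are dense for pointwise convergence \cite[Theorem 2.14]{BoJ22}. So we can choose $d$ and such a valuation $u$ with $u_\rho(\tilde P(z_d))$ arbitrarily large and $u_\rho(\tilde P_i(z_d))$ arbitrarily close to $v(f_i)$.

In particular the values of $x_j(1+y_j)$, $z_d$ and $\tilde P'(z_d)$ are bounded independently of $d$. Newton's method then gives a root $z'$ of $\tilde P$ in the completion $\Omega$ of $(K(y),u_\rho)$, so close to $z_d$ that $u_\rho(\tilde P_i(z'))=u_\rho(\tilde P_i(z_d))$ for all $i$. Embed $K$ in $\Omega$ by $x_j\mapsto x_j(1+y_j)$ and $z\mapsto z'$, and let $w$ be the induced valuation. Its value group is cyclic. The continuous derivation $(1+y_j)\partial/\partial y_j$ of $\Omega$ lowers $u_\rho$ by at most $\rho$. It induces $x_j\partial_j$ on the embedded copy of $K$, since $K/k(x)$ is separable. So $w$ is as required.

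By Lemma \ref{lem:adapted}, $w$ is divisorial or trivial and $A(w)\le w(\eta_x^{-1})+n\rho$. As $rL$ is base point free, the value of a valuation at a given $f\eta^{-m}$ is a continuous function of its values at finitely many rational functions. We may thus arrange that $A(w)\le A(v)+2n\rho$ and that $w$ is close to $v$ on a basis $(s_i)$ of $R_m$ diagonalizing $\chi_v$. By \eqref{eq:delta} and \eqref{eq:ST},
\[
A(w)\ge\frac{\delta_m}{mN_m}\sum_iw(s_i),\qquad A(w)\ge\frac{\delta}{(n+1)m}\max_iw(s_i).
\]
In the limit both inequalities hold for $v$. The second gives linear boundedness. The first gives the claim for finite $m$, hence also for $m=\infty$.
\end{proof}

\subsection{From filtrations to valuations}

The proof of the next result adapts Berkovich's proof that a nonzero Banach ring has nonempty spectrum \cite[Theorem 1.2.1]{Ber90}.

\begin{prop}\label{prop:dominate}
If $\chi$ is $a$-admissible, then $\chi\le\chi_v[a-A(v)]$ for some valuation $v$ with $A(v)<\infty$. If $\chi\ge0$, then $A(v)\le a$.
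\end{prop}

\begin{proof}
The last assertion follows from the first, since $v(s)=0$ for some $s\in R_r$. After a shift we may assume $a=0$. Choose $0\ne h\in R^{(r)}$, homogeneous of positive degree, that vanishes on the singular locus and on the supports of $\Delta$ and $\mathrm{div}(\eta)$. Then $R[h^{-1}]=\cO(X_h)[\eta^{\pm1}]$. Within this proof we allow new filtrations to take the value $\infty$ at nonzero elements.

Let $\hat\chi(s)=\lim_j\chi(s^j)/j=\sup_j\chi(s^j)/j$. As for spectral seminorms, $\hat\chi\ge\chi$ is a filtration with $\hat\chi(s^j)=j\hat\chi(s)$. We show that it is $0$-admissible and that $\hat\chi(h)<\infty$. Let $m\in r\bN$ and $\omega\in R_{pm-1}$ with $g=\Phi(\omega)\ne0$; such $\omega$ exist. Put $q=p^e$, $i_e=(q-1)/(p-1)$ and $b=2r+1$. From $\Phi(\omega/g^p)=1$ we get $\Phi^e((\omega/g^p)^{i_e})=1$ by induction. Thus for $h'\in\{1,h\}$,
\[
\Phi^e\big((h')^q\,\omega^{i_e}g^{bq-pi_e}\big)=h'g^b.
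\]
Apply \eqref{eq:admissible} $e$ times and let $e\to\infty$. This gives
\[
\chi(h'g^b)\ge\hat\chi(h')+\tfrac{1}{p-1}\hat\chi(\omega)+\big(b-\tfrac{p}{p-1}\big)\hat\chi(g).
\]
So all terms on the right are finite. Taking $h'=1$ and using $\chi(g^b)\le b\hat\chi(g)$, we get $p\hat\chi(g)\ge\hat\chi(\omega)$.

Now let $\psi$ be any $0$-admissible filtration with $\psi(s^j)=j\psi(s)$, and let $f$ be homogeneous with $\psi(f)<\infty$. The increasing limit
\[
\psi_f(s)=\lim_{j\to\infty}\big(\psi(f^js)-j\psi(f)\big)
\]
is a filtration with $\psi_f\ge\psi$, $\psi_f(s^j)=j\psi_f(s)$ and $\psi_f(fs)=\psi(f)+\psi_f(s)$. It is $0$-admissible, because $f^j\Phi(\omega)=\Phi(f^{pj}\omega)$ and we may take the limit along multiples of $r$.

Consider all $0$-admissible $\psi\ge\hat\chi$ that satisfy $\psi(s^j)=j\psi(s)$ and $\psi(hs)=\hat\chi(h)+\psi(s)$ for all homogeneous $s$. This set contains $\hat\chi_h$, and it is stable under $\psi\mapsto\psi_f$ and under suprema of chains. A maximal element $\psi$ satisfies $\psi_f=\psi$ whenever $\psi(f)<\infty$. Hence $\psi(fs)=\psi(f)+\psi(s)$ for all homogeneous $f$ and $s$.

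The homogeneous elements with $\psi=\infty$ span a prime ideal that does not contain $h$. It corresponds to a prime ideal $\mathfrak q\subset\cO(X_h)$. Applying \eqref{eq:admissible} to $h^{pj}f\eta$, with $f\in\mathfrak q$ and $j\gg0$, shows that $C(\mathfrak q\eta)\subseteq\mathfrak q\eta$. Since $X_h$ is smooth, it is strongly $F$-regular, and so $\mathfrak q=0$. Therefore $\psi$ induces a valuation $v$ on $K$, and $\psi=\chi_v[c]$ for some $c$. The admissibility of $\psi$ says that $c\le-A(v)$.
\end{proof}

If $\kappa\supseteq k$ is algebraically closed, then $\Phi$ extends $p^{-1}$-linearly, and we can speak of admissible filtrations of $R\otimes_k\kappa$.

\begin{lem}\label{lem:limit}
Let $\chi_j$ be $a$-admissible filtrations of $R\otimes\kappa$ whose ordered jumps converge in each degree. Then $R$ has an $a$-admissible filtration whose jumps are the limits.
\end{lem}

\begin{proof}
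A complete flag in $R_m$, together with the limit jumps, defines a filtration of $R_m$. Multiplicativity and \eqref{eq:admissible} in degrees at most $d$ amount to finitely many inclusions $VV'\subseteq V''$ and $\Phi(V)\subseteq V'$ among members of these flags. They define a closed subset $Y_d$ of a product of flag varieties over $k$, because $\Phi$ becomes linear after a Frobenius twist.

Each required inclusion is imposed by a strict inequality between limit jumps. That inequality also holds for the jumps of $\chi_j$ when $j\gg0$. So flags refining $\chi_j$ give a $\kappa$-point of $Y_d$, and $Y_d(k)\ne\emptyset$. For fixed $d$, the images of the $Y_{d'}$ in $Y_d$ are closed and decreasing, so they stabilize. Hence $\varprojlim Y_d(k)\ne\emptyset$.
\end{proof}

\begin{cor}\label{cor:inequality}
Let $m\in r\bN\cup\{\infty\}$ with $\delta_m\le1$, and let $\chi\ge0$ be an $a$-admissible filtration of $R\otimes\kappa$. Then $\delta_mS_m(\chi)\le a$. If equality holds, $\kappa=k$ and $\delta_m<1$, then $\chi\le\chi_v$ for a valuation $v$ with $A(v)=a=\delta_mS_m(v)$.
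\end{cor}

\begin{proof}
By Lemma \ref{lem:limit}, applied to a constant sequence, we may assume $\kappa=k$. Take $v$ as in Proposition \ref{prop:dominate}. By Lemma \ref{lem:approx}, $\chi$ is linearly bounded and
\[
\delta_mS_m(\chi)\le\delta_m\big(S_m(v)+a-A(v)\big)\le A(v)+\delta_m(a-A(v))\le a.
\]
Both assertions follow.
\end{proof}

\section{Optimal valuations}\label{sec:optimal}

The main result of this section is a uniform form of the Abhyankar property.

\begin{prop}\label{prop:Abhyankar}
There is $m_0\in r\bN$ with the following property. Let $m$ be $\infty$ or a sufficiently large multiple of $m_0$, and suppose that $\delta_m\le1$. If $A(v)<\infty$ and $A(v)=\delta_mS_m(v)$, then there are $s_0,\dots,s_n\in R_{m_0}$ such that $s_1/s_0,\dots,s_n/s_0$ are $v$-independent.
\end{prop}

\begin{proof}
Since $N_l$ grows like $l^n$, we can choose $m_0\in r\bN$ and an integer $\mu$ with
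\[
\mu>4n(n+2)m_0/\delta,\qquad N_{m_0}>\mu^{n-1}.
\]
All large multiples $l$ of $m_0$ satisfy
\begin{equation}\label{eq:large}
\delta_l\ge\frac{\delta}{2},\qquad\frac{1}{lN_l}\sum_{j\ge1}N_{l-jm_0}\ge\frac{1}{(n+2)m_0},
\end{equation}
because the left side of the second inequality tends to $1/((n+1)m_0)$. Let $m$ be such a multiple or $\infty$, and suppose that the conclusion fails for $v$. We construct a filtration that violates Corollary \ref{cor:inequality}.

\emph{Step 1: a section of high multiplicity.} Adjoin to $K$ formal monomials $\pi^t$ for $t\in\bR$, and extend $v$ by $v(\sum c_t\pi^t)=\min(v(c_t)+t)$. Let $F$ be an algebraic closure of the resulting field, with an extension of $v$. Let $F^\circ$ be its valuation ring and $\kappa$ its residue field. Sending the initial form of $f$ to the residue of $f\pi^{-v(f)}$ embeds $\gr_vK$ in $\kappa$.

Choose a basis $s_0,s_1,\dots$ of $R_{m_0}$ diagonalizing $\chi_v$, with $v(s_0)=0$. Put $f_i=s_i/s_0$, $t_i=v(f_i)$ and $b_i=f_i\pi^{-t_i}\in F^\circ$. By assumption $B=k[\bar b_0,\bar b_1,\dots]\subseteq\kappa$ has dimension at most $n-1$. Write $B=k[Z]/\mathfrak p$. The ideal $\mathfrak p$ is homogeneous when $Z_i$ is given weight $t_i$.

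The $\kappa$-point $\bar b$ of $\operatorname{Spec}(B\otimes\kappa)$ lies over the generic point of $\operatorname{Spec}B$, so it is smooth. The $\mu$-th power of its maximal ideal therefore has colength at most $\mu^{n-1}<N_{m_0}$. Hence some nonzero linear form lies in $(Z-\bar b)^\mu+\mathfrak p\kappa[Z]$. Lifting coefficients, we get an identity in $F^\circ[Z]$:
\begin{equation}\label{eq:identity}
\sum_ic_iZ_i=Q(Z-b)+\sum_jc'_jP_j(Z)+Q'(Z).
\end{equation}
Here some $c_i$ is a unit, all terms of $Q$ have degree at least $\mu$, each $P_j\in\mathfrak p$ is homogeneous of some weight $d_j$, and the coefficients of $Q'$ have positive value. Also $v(P_j(f))>d_j$. Fix $\epsilon>0$ so small that $\mu\epsilon$ is at most each $v(P_j(f))-d_j$ and at most the value of each coefficient of $Q'$.

\emph{Step 2: perturbing $v$.} Choose a $p$-basis $x$ that is $\frac{\epsilon}{np}$-adapted to $v$. Extend its Taylor homomorphism $F$-linearly to $\theta\colon K\otimes_kF\to F[[y]]$. This map is injective, as it is the completion of a Noetherian domain at a smooth $F$-point. By Lemma \ref{lem:adapted}(1), the series in its image converge for the Gauss valuation with weight $2\epsilon$ on each $y_i$. Let $w$ be the induced valuation of $K\otimes F$. The same lemma shows that $w$ restricts to $v$ on both factors, and that the elements $g_i=f_i\otimes\pi^{-t_i}$ satisfy
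\[
w(g_i)=0,\qquad w(g_i-1\otimes b_i)\ge\epsilon.
\]
Extend $w$ to $R\otimes F$ by $w(f\eta_x^{-l})=w(f)+lv(\eta_x^{-1})$. Substituting $Z=g$ in \eqref{eq:identity}, we find that
\[
s=\sum_is_i\otimes c_i\pi^{-t_i}\in R_{m_0}\otimes F\qquad\text{satisfies}\qquad w(s)\ge\mu\epsilon.
\]

Since $\theta\circ x_i\partial_i=(1+y_i)\frac{\partial}{\partial y_i}\circ\theta$, the derivation $x_i\partial_i$ lowers $w$ by at most $2\epsilon$. The proof of Lemma \ref{lem:adapted}(1) and \eqref{eq:A} then show that $w$ satisfies \eqref{eq:admissible} on $R\otimes F$ with $a=A(v)+2n\epsilon$. For $\bar u\in R_l\otimes\kappa$ define
\[
\chi(\bar u)=\sup\{w(u)\mid u\in R_l\otimes F^\circ\text{ lifts }\bar u\}\ge0.
\]
Finitely many Taylor coefficients give an injective $F$-linear map on $R_l\otimes F$. So $w(u)$ exceeds the least value of a coordinate of $u$ by a bounded amount, and $\chi(\bar u)<\infty$ for $\bar u\ne0$. Sums, products and $\Phi$ commute with reduction. Thus $\chi$ is an $a$-admissible filtration of $R\otimes\kappa$.

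\emph{Step 3: counting jumps.} Let $\Lambda_l\subseteq R_l\otimes F$ be the free $F^\circ$-module on the $e\otimes\pi^{-v(e)}$, where $e$ runs through a basis of $R_l$ diagonalizing $\chi_v$. Then $\bigoplus_l\Lambda_l$ is a ring on which $w\ge0$. Its reduction is the domain $\gr_vR\otimes\kappa$, and $s\in\Lambda_{m_0}$ has nonzero reduction. The subspaces $\bar s^j(\Lambda_{l-jm_0}\otimes\kappa)$ of $\Lambda_l\otimes\kappa$ are therefore nested, of dimensions $N_{l-jm_0}$.

Choose a basis compatible with these subspaces. Lift each basis vector to $s^j\Lambda_{l-jm_0}$ with $j$ as large as possible, and multiply the lift by $\pi^{-j\mu\epsilon}$. We obtain a basis of a lattice $\Lambda'\supseteq R_l\otimes F^\circ$ on which $w\ge0$. By the theory of elementary divisors, there are a basis $(u_i)$ of $R_l\otimes F^\circ$ and numbers $\ell_i$ such that $(\pi^{-\ell_i}u_i)$ is a basis of $\Lambda'$. Then $\chi(\bar u_i)\ge\ell_i$, and comparing determinants gives
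\[
\sum_i\ell_i=lN_lS_l(v)+\mu\epsilon\sum_{j\ge1}N_{l-jm_0}.
\]
Take $l=m$, or let $l\to\infty$ if $m=\infty$. By \eqref{eq:large},
\[
\delta_mS_m(\chi)\ge A(v)+\frac{\delta\mu\epsilon}{2(n+2)m_0}>A(v)+2n\epsilon=a.
\]
This contradicts Corollary \ref{cor:inequality}.
\end{proof}

From now on $m_0$ is fixed, and $m_1=(n+1)m_0$.

\begin{lem}\label{lem:refine}
Let $z_1,\dots,z_n$ be $v$-independent. Then $v$ is a coarsening of a valuation $\nu$ with residue field $k$ and totally ordered value group $\Xi\cong\bZ^n$, such that the $\nu(z_i)$ are linearly independent. There is a $p$-basis $x$, $0$-adapted to $v$, such that $\nu(f_0)=\nu(f)/p$ whenever $\nu(f)\in p\,\Xi$.
\end{lem}

\begin{proof}
Order the monomials in $z$ first by $v$ and then lexicographically. This defines a refinement of $v|_{k(z)}$, which extends to a refinement $\nu$ of $v$ on the finite extension $K$. Choose $x$ such that the $\nu(x_i)$ form a basis of $\Xi$. The $p^n$ monomials $x^\gamma$ with $0\le\gamma_i<p$ have distinct values modulo $p\,\Xi$. So they form a basis of $K$ over $K^p$, and the nonzero terms of $f=\sum f_\gamma^px^\gamma$ have distinct values. Both properties of $x$ follow.
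\end{proof}

\begin{lem}\label{lem:divisor}
If $\delta<1$ and $m$ is a sufficiently large multiple of $m_0$, then $A(E)=\delta_mS_m(E)$ for some divisor $E$.
\end{lem}

\begin{proof}
We may assume $\delta_m<1$. Choose divisorial valuations $v_j$ with $A(v_j)=1$ and $S_m(v_j)\to1/\delta_m$. By \eqref{eq:ST} their jumps are bounded in each degree, so we may assume that they converge. Lemma \ref{lem:limit} and Corollary \ref{cor:inequality} give a valuation $v$ with $A(v)=1=\delta_mS_m(v)$. It is Abhyankar by Proposition \ref{prop:Abhyankar}. Take $x$ as in Lemma \ref{lem:refine}, so that $A(v)=v(\eta_x^{-1})$. Let $D=\frac{1}{mN_m}\sum\{s_i=0\}$, where $(s_i)$ diagonalizes $\chi_v$ on $R_m$.

By \cite[Theorem 1.1]{KK05}, $v$ is centered at a smooth point $\xi$ of some model, with regular parameters $z_1,\dots,z_d$, in such a way that finitely many prescribed nonzero elements of the valuation ring are units times monomials in $z$. We prescribe generators of an affine neighborhood of the center of $v$ on $X$. Up to inversion, we also prescribe the $x_i$ and equations on that neighborhood for $r(\mathrm{div}(\eta_x)+\Delta)$ and $mN_mD$.

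Complete $z$ to \'etale coordinates at $\xi$ by units. Then $\eta_x=u\eta_z$ with $u\in\cO_\xi$. By \eqref{eq:A}, $A(v)\ge v(\eta_z^{-1})=v(u)+A(v)$, so $u$ is a unit. Hence the divisors $E_i=\{z_i=0\}$ satisfy $A(E_i)=\ord_{E_i}(\eta_x^{-1})$, and
\[
0=A(v)-\delta_mv(D)=\sum_{i=1}^dv(z_i)\big(A(E_i)-\delta_m\ord_{E_i}(D)\big).
\]
Since $\ord_{E_i}(D)\le S_m(E_i)$, every term is nonnegative. So each $E_i$ computes $\delta_m$.
\end{proof}

A filtration that lies below a valuation and has the same $S$-invariant need not agree with it in any degree. Admissibility forces exact agreement on certain sections. This is reminiscent of the length criterion for tight closure in \cite{HH90}.

\begin{prop}\label{prop:rigid}
Let $A(v)<\infty$, and suppose that $s_0,\dots,s_n\in R_{m_0}$ have $v$-independent ratios $s_i/s_0$. Put $\psi=\chi_v[-A(v)]$. Let $\chi_1,\dots,\chi_N\le\psi$ be linearly bounded $0$-admissible filtrations with $S(\chi_l)=S(\psi)$, and let $h_1,\dots,h_N\in R^{(r)}$ be nonzero and homogeneous. Then there is $0\ne\omega\in R_{m_1-1}$ with $\chi_l(h_l\omega)=\psi(h_l\omega)$ for all $l$.
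\end{prop}

\begin{proof}
Take $\nu$ and $x$ from Lemma \ref{lem:refine}. For $s=f\eta_x^{-j}$ put $\nu(s)=\nu(f)$. Then $\psi(s)=v(f)$ is an additive function of $\nu(s)$. As $\nu$ has residue field $k$, it takes exactly $\dim U$ values on the nonzero elements of a subspace $U\subseteq R_j$.

The vectors $(m_0,\nu(s_i))$ form a basis of a subgroup of finite index in $r\bZ\times\Xi$. The vectors $(j,\nu(s))$ with $r\mid j$ and $0\neq s\in R_j$ form a semigroup that generates $r\bZ\times\Xi$, so they meet every coset of this subgroup. Hence there are $d\in r\bN$ and $0\ne\omega_0\in R_{d-1}$ with $(d,\nu(\omega_0))=\sum b_i(m_0,\nu(s_i))$ and $b_i\in\bZ$. For $q=p^e$ consider the pairs
\begin{equation}\label{eq:pairs}
\Big(\prod_is_i^{\alpha_i},\ \ \omega_0\prod_is_i^{q-b_i-\alpha_i}\Big),\qquad0\le\alpha_i\le q-b_i.
\end{equation}
Their number is $(1+o(1))q^{n+1}$. The degree and the value of either entry determine the pair. The product of the two entries has degree $qm_1-1$ and value $q\sum\nu(s_i)$.

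Fix $\epsilon>0$. Diagonalize $\chi_l$ and $\psi$ simultaneously. Since $\chi_l\le\psi$ and $S(\chi_l)=S(\psi)$, we find subspaces $U_j\subseteq R_j$ of codimension $o(j^n)$ on which $\chi_l\ge\psi-\epsilon j$ for all $l$. Let $U'_j$ be the space of $\omega'\in R_j$ such that $h_l^q\omega'\in U_{j+q\deg h_l}$ for all $l$. The codimensions of the $U_j$ and $U'_j$ with $j\le qm_1$ add up to $o(q^{n+1})$. So for large $q$ there are $s\in U_j$ and $\omega'\in U'_{qm_1-1-j}$ with the same degrees and values as one of the pairs \eqref{eq:pairs}.

By Lemma \ref{lem:refine}, $\omega=\Phi^e(s\omega')\in R_{m_1-1}$ is nonzero and $\nu(\omega)=\sum\nu(s_i)$. Thus $\psi(s\omega')=q\psi(\omega)$. Since $h_l\omega=\Phi^e(s\cdot h_l^q\omega')$,
\[
\chi_l(h_l\omega)\ge\tfrac1q\big(\chi_l(s)+\chi_l(h_l^q\omega')\big)\ge\psi(h_l\omega)-\epsilon(m_1+\deg h_l).
\]
Both $\chi_l$ and $\psi$ take finitely many values in the degree of $h_l\omega$. For small $\epsilon$ this forces $\chi_l(h_l\omega)=\psi(h_l\omega)$.
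\end{proof}

\section{Equivariant K-stability}\label{sec:equivariant}

All statements in the introduction will be deduced from the following result.

\begin{thm}\label{thm:invariant}
Let an algebraic group $G$ act on a log Fano pair $(X,\Delta)$ over a perfect field $k$. Let $\delta$ and $\delta_m$ be the thresholds of $(\Xkb,\Deltakb)$.
\begin{enumerate}
\item If $\delta<1$, then $\delta_m$ is computed by an invariant divisor for all sufficiently large and divisible $m$. Consequently $\delta$ is the infimum of $A(E)/S(E)$ over the invariant divisors.
\item Suppose that $\delta\ge1$, and that some divisor $E_0$ over $\Xkb$ has $\beta(E_0)=0$ and is not of product type. Then some invariant divisor has these two properties.
\end{enumerate}
\end{thm}

The second assertion of (1) follows from the first by \eqref{eq:ST}.

\begin{proof}[Proof of Theorem \ref{thm:invariant} for $p=0$]
Part (1) is \cite[Theorems 4.1 and 4.4]{Zhu21}. In (2), the pair is geometrically K-semistable, and $E_0$ is dreamy by \cite[Theorem 4.1]{BX19}. So the pair is not geometrically K-polystable.

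We use the K-moduli theorem (\cite{ABHLX20}; see \cite[Chapters 7 and 8]{Xu25}). For sufficiently divisible $r$, the K-semistable pairs with the numerical invariants of $(X,\Delta)$ form a stack $[Z/\mathrm{PGL}(R_r)]$ of finite type over $k$, where $Z$ parametrizes these pairs embedded by $|-r(K+\Delta)|$. The stack has a good moduli space $M$, and its closed geometric points are the K-polystable pairs. The map $Z\to M$ is cohomologically affine, hence affine \cite[Proposition 3.3]{Alp13}. So its fiber $W$ through the $k$-point $z=[(X,\Delta)]$ is affine. Geometrically, $W$ contains a unique closed orbit $W_0$. This orbit is defined over $k$, lies in the orbit closure of $z$, and does not contain $z$.

By \cite[Theorem 3.4, Corollary 3.5 and Theorem 4.2]{Kem78}, there is a cocharacter $\sigma$ of $\mathrm{GL}(R_r)$, defined over $k$, such that $\lim_{t\to0}\sigma(t)z\in W_0$ and the stabilizer of $z$ is contained in the parabolic subgroup
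\[
P(\sigma)=\{g\mid\lim_{t\to0}\sigma(t)g\sigma(t)^{-1}\text{ exists}\}.
\]
The family $t\mapsto\sigma(t)z$ over $\bA^1$ is a test configuration. The image of $G$ fixes $z$, so letting $g$ act by $\sigma(t)g\sigma(t)^{-1}$ on the fiber over $t$ defines an action on the whole family. The central fiber is geometrically K-polystable. Hence $\Fut=0$, and the test configuration is not a product over $\kbar$. By \eqref{eq:Fut}, the central fiber induces the required invariant divisor.
\end{proof}

\begin{rem}\label{rem:example}
Example 4.12 of \cite{Zhu21} concerns the Fano threefold of degree $22$ whose connected automorphism group is $\bG_a$. It argues that a $\bG_a$-equivariant degeneration to the Mukai--Umemura threefold would give a faithful action of $\bG_a\times\bG_m$ on the latter. But the action on the central fiber need not be faithful. For instance, $z\mapsto z+at$ defines a $\bG_a$-action on a test configuration $\bP^1\times\bA^1$ of $\bP^1$, and it is trivial over $t=0$. The proof above shows that an equivariant degeneration to the Mukai--Umemura threefold does exist.
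\end{rem}

For the rest of the proof let $p>0$, and replace $k$ by $\kbar$. Consider the sequences of filtrations of the $R_m$ that are at finite distance from $0$ for the metric $(\sum_m2^{-m}d_{R_m}^2)^{1/2}$. They form a complete CAT(0) space on which $\Gamma$ acts by isometries. Let $\lambda$ be a linearly bounded $a$-admissible filtration of $R$, and let $\cH(\lambda)$ be the closed convex hull of its orbit. Every $\chi\in\cH(\lambda)$ is an $a$-admissible filtration of $R$, satisfies the same linear bounds as $\lambda$, and has $S_m(\chi)=S_m(\lambda)$ for all $m$. Indeed, these conditions are closed, convex and $\Gamma$-invariant.

\begin{lem}\label{lem:fixed}
Suppose that $\lambda$ has rational jumps, and fix $l\in\bN$. Then $\cH(\lambda)$ contains a $\Gamma$-invariant filtration whose jumps on $R_l$ are rational.
\end{lem}

\begin{proof}
In a complete CAT(0) space, a continuous convex function attains its minimum on a nonempty bounded closed convex set, and such a set contains its circumcenter \cite[Chapter 2]{Bac14}. Minimize the norm of the degree $l$ part on $\cH(\lambda)$, and let $\chi$ be the circumcenter of the set of minimizers. It is $\Gamma$-invariant.

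Now work on $R_l$. The filtrations $\mu$ with the same flag as $\chi$ are parametrized by an open cone of jumps, and they are all $\Gamma$-invariant. For each of them, $\langle\mu,\cdot\rangle$ is concave, continuous and constant on $\Gamma\lambda$. Hence $\langle\mu,\chi\rangle-\langle\mu,\lambda\rangle\ge0$. By \eqref{eq:pairing} this expression is linear in $\mu$. It is nonpositive at $\mu=\chi$, because $\chi$ minimizes the norm on the segment from $\chi$ to $\lambda$. So it vanishes identically. This means that each jump of $\chi$ is the average of the jumps that $\lambda$ induces on the corresponding graded piece, which is rational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:invariant}(1) for $p>0$]
Let $m$ be a large multiple of $m_0$, so that $\delta_m<1$. Take $E$ from Lemma \ref{lem:divisor} and put $a=A(E)$. By Lemma \ref{lem:fixed} there is an invariant $\chi\in\cH(\chi_{\ord_E})$ that is rational on $R_m$. Consider the $\Gamma$-stable set
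\[
\cV=\{v\mid A(v)=a\text{ and }\chi_v=\chi\text{ on }R_m\}.
\]
By Corollary \ref{cor:inequality}, every nonnegative $a$-admissible filtration that agrees with $\chi$ on $R_m$ lies below $\chi_v$ for some $v\in\cV$. In particular $\cV\ne\emptyset$.

Fix a basis $e_0,e_1,\dots$ of $R_m$ diagonalizing $\chi$, and let $v\in\cV$. The initial forms of the $e_i$ span $\gr_vR_m$. By Proposition \ref{prop:Abhyankar}, $R_m$ contains $n+1$ sections with $v$-independent ratios. So some $n$ of the ratios $e_i/e_0$ are $v$-independent. On the subfield they generate, $v$ is then a monomial valuation with prescribed rational weights, and $K$ is finite over this subfield. Hence $\cV$ is a finite set of divisorial valuations.

Choose $l$ such that the members of $\cV$ give distinct filtrations of $R_l$. Suppose that $v$ and $v'$ both maximize $S_l$ on $\cV$. For $0\le t\le1$, the filtration $(1-t)\chi_v\boxplus t\chi_{v'}$ lies below $\chi_{v_t}$ for some $v_t\in\cV$. By maximality the two agree on $R_l$. Since $\cV$ is finite, the geodesic is constant on $R_l$, and $v=v'$. So the maximizer is unique, and it is therefore invariant.
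\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:invariant}(2) for $p>0$]
Here $\delta=1$. By Proposition \ref{prop:dominate} and Lemma \ref{lem:approx}, every linearly bounded $0$-admissible filtration has $S\le0$. The filtration $\lambda=\chi_{\ord_{E_0}}[-A(E_0)]$ is $0$-admissible and $S(\lambda)=0$. Its jumps are rational, and they are integers on $R^{(r)}$.

\emph{Step 1: an invariant candidate.} Choose an invariant $\chi\in\cH(\lambda)$ that is rational in degree $m_0+m_1-1$. Proposition \ref{prop:dominate} gives a valuation $v$ with $\chi\le\psi:=\chi_v[-A(v)]$. Then $0=S(\chi)\le S(\psi)\le0$, so $A(v)=S(v)$. By Lemma \ref{lem:unique}, $\psi$ is determined by $\chi$. Hence $v$ is invariant.

Take $s_0,\dots,s_n$ from Proposition \ref{prop:Abhyankar}. Proposition \ref{prop:rigid} gives $0\neq\omega\in R_{m_1-1}$ with $\chi(s_i\omega)=\psi(s_i\omega)$ for all $i$. Thus
\[
v(s_i/s_0)=\chi(s_i\omega)-\chi(s_0\omega)\in\bQ,
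\]
and $v$ is divisorial or trivial. We are done unless $v$ is trivial or of product type, so assume that it is.

Then $v$ is induced by a positive multiple $\psi^+$ of the weight filtration of a $\bG_m$-action, possibly the trivial one. Let $\psi^-$ be the same multiple for the inverse action. Both are $0$-admissible, since $\Phi$ divides weights by $p$. As $\psi^+\boxplus\psi^-=0$, both have $S=0$. Now $\psi^+$ is a shift of $\psi$, so $\psi^+=\psi$. It follows that
\[
\chi':=\chi\boxplus\psi^-
\]
belongs to the set $\cS$ of linearly bounded $0$-admissible filtrations $\varphi$ with $\varphi\le0$ and $S(\varphi)=0$. We will derive a contradiction from this.

\emph{Step 2: a canonical ideal.} Let $V\subseteq\bigoplus_{m\in r\bN}R_{m-1}$ be spanned by the homogeneous $\omega$ such that $\varphi(h\omega)\ge0$ for all $\varphi\in\cS$ and all homogeneous $h\in R^{(r)}$. This is a $\Gamma$-stable graded $R^{(r)}$-module. In degree $m_1-1$ it is an intersection of subspaces, hence of finitely many of them. So $V\ne0$, by Proposition \ref{prop:rigid} for the trivial valuation.

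Let $I$ be the positive degree part of the span of all products of $r$ elements of $V$. It is a nonzero $\Gamma$-stable homogeneous ideal of $R^{(r)}$. Every member of $\cS$ restricts to the zero filtration on $I$. In particular $\chi'$ does.

\emph{Step 3: $\lambda$ degenerates the multiplication table of $I$.} For each nonzero coefficient $c$ of $\Delta$, let $J_c\subseteq R^{(r)}$ be the radical ideal of the union of the components with that coefficient. For $d\in\bN$, the multiplication maps and the inclusions define a point
\[
\bw_d\in W_d:=\bigoplus_{i+j\le d}\Hom(I_i\otimes I_j,I_{i+j})\ \oplus\bigoplus_{c,\ j\le d}\Hom((J_cI)_j,I_j).
\]
Let $H_d$ be the product of the general linear groups of the spaces $I_j$ and $(J_cI)_j$ with $j\le d$. A filtration of $R$ restricts to these spaces. A choice of diagonalizing bases turns it into a real cocharacter of $H_d$, under which $\bw_d$ has only nonnegative weights. For $\lambda$ we get an integral cocharacter $\lambda_d$. Put $\bw'_d=\lim_{t\to0}\lambda_d(t)\bw_d$.

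We claim that $\bw'_d\notin H_d\bw_d$ for some $d$. Suppose not. By \cite[Theorem 3.3]{BMRT13}, over a perfect field, a limit along a cocharacter that stays in the orbit is conjugate to the original point under the unipotent radical of the associated parabolic subgroup. So for every $d$, the set $\Sigma_d$ of cocharacters of $H_d$ that fix $\bw_d$ and define the same filtrations as $\lambda_d$ is nonempty. It is a torsor under the stabilizer of $\bw_d$ in that unipotent radical. The images of the $\Sigma_{d'}$ in $\Sigma_d$ are orbits of a decreasing sequence of closed subgroups, so they stabilize. Hence $\varprojlim\Sigma_d\ne\emptyset$. In other words, $\bG_m$ acts on the graded algebra $I$, preserves each $J_cI$, and has weight filtration $\lambda|_I$.

The group $k^*$ then acts on the fraction field of $I$. It preserves $(I:I)$, which equals $R^{(r)}$ because this ring is normal and Noetherian. It also preserves $(J_cI:I)$, which equals $J_c$ because $J_c$ is radical. The action on $R^{(r)}$ is algebraic, as one sees by multiplying by a nonzero weight vector of $I$. So we have a $\bG_m$-action on $(X,\Delta)$ that induces $\ord_{E_0}$. This contradicts the choice of $E_0$ and proves the claim. Fix such a $d$.

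\emph{Step 4: Kempf's function.} Let $B=\overline{H_d\bw_d}\setminus H_d\bw_d$. This closed set contains $\bw'_d$ but not $\bw_d$. Let $\cP$ be the space of polynomials on $W_d$ of degree at most $e$ that vanish on $B$. For large $e$, evaluation at $\bw_d$ is a nonzero vector $\mathbf y$ in the $H_d$-module $\cP^*$. Following \cite{Kem78}, for a filtration $\varphi$ of $R$ let $\tau(\varphi)$ be the least weight occurring in $\mathbf y$ under a real cocharacter attached to $\varphi$. Two choices of cocharacter are conjugate under the associated parabolic subgroup, so $\tau$ is well defined.

The function $\tau$ is $\Gamma$-invariant, because $\Gamma$ fixes $\bw_d$ and normalizes $H_d$. It is nonnegative, because $\mathbf y$ is an equivariant polynomial function of $\bw_d$. Any two filtrations come from a common maximal torus of $H_d$, where $\tau$ is a minimum of linear forms taken from the finite set of weights of $\cP^*$. So $\tau$ is continuous, positively homogeneous and superadditive for $\boxplus$.

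Finally, $\lambda_d(t)\mathbf y$ tends to evaluation at $\bw'_d\in B$, which is zero. Thus $\tau(\lambda)>0$, and $\tau\ge\tau(\lambda)$ on $\cH(\lambda)$. On the other hand $\tau(\chi')=0$ by Step 2. We obtain
\[
0=\tau(\chi')\ge\tau(\chi)+\tau(\psi^-)\ge\tau(\lambda)>0,
\]
the desired contradiction.
\end{proof}

We now deduce the statements of the introduction. In the next three corollaries, $G$ is any algebraic group acting on an $n$-dimensional log Fano pair $(X,\Delta)$ over a perfect field $k$ of characteristic $p\ge0$.

\begin{cor}\label{cor:valuative}
Suppose that $\beta(E)\ge0$ for every invariant divisor $E$, with equality only if $E$ is of product type. Then the same holds for every divisor over $\Xkb$, and $(\Xkb,\Deltakb)$ is K-polystable.
\end{cor}

\begin{proof}
Theorem \ref{thm:invariant}(1) gives $\delta\ge1$. Now apply Theorem \ref{thm:invariant}(2) and Lemma \ref{lem:div to tc}.
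\end{proof}

\begin{cor}\label{cor:tc}
Assume that $p=0$, or $n\le2$, or $n=3$ and $p>5$. If $(X,\Delta)$ is $G$-equivariantly K-polystable, then $(\Xkb,\Deltakb)$ is K-polystable.
\end{cor}

\begin{proof}
We use the following standard consequence of the minimal model program over $\kbar$. Let $D\sim_\bQ cL$ be effective with $c<1$, suppose that $(X,\Delta+D)$ is klt, and let $A_{X,\Delta+D}(E)<1$. Then $E$ lies on a $\bQ$-factorial model that extracts no other divisor. This model is of Fano type, hence a Mori dream space, so $E$ is dreamy. For $p=0$ see \cite[Corollaries 1.4.3 and 1.3.2]{BCHM10}. The argument uses only the existence and finiteness of minimal models and the base point free theorem. These are available for surfaces \cite{Tan14} and, when $p>5$, for threefolds (\cite{Bir16} and \cite[Theorems 1.2, 1.4 and 1.5]{BW17}).

For a divisor $E$, let $D_m=\frac{1}{mN_m}\sum\{s_i=0\}$, where $(s_i)$ diagonalizes $\ord_E$ on $R_m$. If $0<c<\min(1,\delta_m)$ is rational, then $(X,\Delta+cD_m)$ is klt and $E$ has log discrepancy $A(E)-cS_m(E)$. We can make this number less than $1$ if $E$ computes $\delta_m<1$. We can also do so if $\delta=1$ and $\beta(E)=0$, since then $\delta_m\to1$ and $S_m(E)\to A(E)$. So the divisors given by Theorem \ref{thm:invariant} are dreamy.

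Suppose that $(\Xkb,\Deltakb)$ is not K-polystable. By Lemma \ref{lem:div to tc}, one of the two cases of Theorem \ref{thm:invariant} applies. We get a $G$-equivariant test configuration that either has $\Fut<0$, or has $\Fut=0$ and is not a product. This contradicts the hypothesis.
\end{proof}

Recall that $\alpha_G(X,\Delta)$ is the supremum of those $c$ for which $(X,\Delta+\frac cm\mathcal M)$ is lc for all $m\in r\bN$ and all $G$-invariant linear systems $\mathcal M\subseteq|mL|$.

\begin{cor}\label{cor:Tian}
If $\alpha_G(X,\Delta)>\frac{n}{n+1}$, then $(\Xkb,\Deltakb)$ is K-polystable.
\end{cor}

\begin{proof}
For an invariant divisor $E$, the sections of $mL$ of highest order along $E$ form a $G$-invariant linear system over $k$. So $A(E)>\frac{n}{n+1}T(E)\ge S(E)$ by \eqref{eq:ST}, and Corollary \ref{cor:valuative} applies.
\end{proof}

\begin{cor}\label{cor:examples}
Let $k=\kbar$ and $p>0$. The following varieties are K-polystable:
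\begin{enumerate}
\item Fano varieties with a transitive action of an algebraic group, where non-reduced stabilizers are allowed;
\item Fermat hypersurfaces of degree $d$ in $\bP^{n+1}$, where $2\le d\le n+1$ and $p\nmid d$;
\item smooth complete intersections of two quadrics in $\bP^{n+2}$, where $n\ge2$ and $p\ne2$.
\end{enumerate}
\end{cor}

\begin{proof}
In (1) there is no invariant divisor, since its center would be a proper invariant subvariety. So Corollary \ref{cor:valuative} applies. In particular $\beta_{\bP^n}\ge0$ on all divisors over $\bP^n$.

For (2) and (3) we use the same covers as \cite{Zhu21}. In (3), diagonalize both quadrics and put $d=2$. Raising the coordinates to the $d$-th power gives a Galois cover $X\to\bP^n$ whose group $G$ has order prime to $p$. The cover is crepant for $B=(1-\frac1d)\sum_{i=1}^lH_i$, where the $H_i$ are $l\ge n+2$ hyperplanes in general position. Write $B=tD$ with $D=\frac{n+1}{l}\sum H_i$. Then $0<t<1$ and $(\bP^n,D)$ is klt.

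Let $E$ be a $G$-invariant divisor over $X$, and let $e\cdot\ord_F$ be its restriction to $k(\bP^n)$. The ramification is tame, and $E$ is the only divisor above $F$. Hence $A$ and $S$ both scale by $e$, and
\[
\beta_X(E)=e\,\beta_{\bP^n,B}(F)=e\big((1-t)\beta_{\bP^n}(F)+tA_{\bP^n,D}(F)\big)>0.
\]
We conclude by Corollary \ref{cor:valuative}.
\end{proof}

\begin{expl}\label{ex:sharp}
Let $u\in k^*$ and let $c$ be rational with $0<pc<1$. Put $\Delta=c\cdot\{z^p=u\}$ on $\bP^1$. Over $\kbar$ the boundary is a single point with coefficient $pc$. That point has $\beta=-pc/2$, so the pair is geometrically K-unstable.

If $k$ is imperfect and $u\notin k^p$, then every closed point has positive $\beta$ when this is computed over $k$. The value is $1-\frac1p-\frac c2$ on the support of $\Delta$ and at least $pc/2$ elsewhere. If $k=\kbar$, the group scheme $\mu_p$ preserves the divisor $\{z^p=u\}$, and its only fixed points $0$ and $\infty$ have $\beta=pc/2>0$. So Theorem \ref{main:valuative} needs both the perfectness of $k$ and the smoothness of $G$.
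\end{expl}

\end{document}
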